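\documentclass[reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{A short proof of the typical bounded differences inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Warnke's \emph{typical bounded differences inequality} shows that a
function of independent random variables is concentrated if changing one
variable has a small effect whenever a likely event $\Gamma$ holds, even
if the effect can be large otherwise. The original proof stops a
martingale just before it might make a large step, and then estimates the
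increments of the stopped process.

In this note we give a simpler, self-contained proof. We test whether
$\Gamma$ is still likely \emph{after} each variable is exposed, instead of
before. Nothing then has to be stopped: the textbook proof of McDiarmid's
inequality goes through once a single truncation is inserted into
Hoeffding's lemma.

The simpler argument also proves more. It improves the exponent by a
factor of four, which is best possible and was previously obtained for
two-valued variables. The versions for Bernoulli and for dependent
variables follow with the same bad event.
\end{abstract}

\section{Introduction}
Many quantities in probabilistic combinatorics have the form $f(X)$, where
$X=(X_1,\ldots,X_N)$ consists of independent random variables and no single
variable has much influence on $f$. The standard way of showing that such a
quantity is close to its mean is the following result, which goes back to
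the work of Hoeffding~\cite{Hoeffding} and Azuma~\cite{Azuma}.
Throughout, $X_k$ takes values in $\Lambda_k$, events are identified with
subsets of $\Lambda=\Lambda_1\times\cdots\times\Lambda_N$, all sets and
functions are measurable, and $[N]=\{1,\ldots,N\}$.

\begin{theorem}[`Bounded differences inequality']\label{thm:McD}
{\normalfont\cite{McDiarmid}}
Suppose that $X_1,\ldots,X_N$ are independent and that, for each
$k\in[N]$, changing the $k$-th coordinate alters $f:\Lambda\to\RR$ by at
most $c_k$. Then for all $t\ge 0$,
\[
\PP(f(X)\ge \EE f(X)+t)\le
\exp\left(-\frac{2t^2}{\sum_{k\in[N]}c_k^2}\right).
\]
\end{theorem}

Here $c_k$ has to cover every outcome, however unlikely. Several authors
have therefore developed inequalities which tolerate rare large changes,
among them Shamir and Spencer~\cite{ShamirSpencer}, Kim and
Vu~\cite{KimVu}, and Kutin~\cite{Kutin}. A particularly convenient one is
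the main theorem of Warnke~\cite{Warnke}: all it asks of the user is a
likely event on which the changes are small, together with a crude bound
elsewhere. Our aim is to show that it is hardly more difficult to prove
than Theorem~\ref{thm:McD}.

\subsection{Typical bounded differences inequality}
The next statement is Theorem~2 of~\cite{Warnke}, with a better constant.
(Our references to numbered results in~\cite{Warnke} follow the arXiv
version of December 2012.) To avoid dividing by zero we always exclude the
trivial case in which all $d_k$ vanish.

\begin{theorem}[`Typical bounded differences inequality']\label{thm:main}
Let $X_1,\ldots,X_N$ be independent. Given $\Gamma\subseteq\Lambda$ and
$\gamma_1,\ldots,\gamma_N\in(0,1]$, there is an event
$\cB=\cB(\Gamma,(\gamma_k)_{k\in[N]})$ with
\begin{equation}\label{eq:B}
\PP(\cB)\le\sum_{k\in[N]}\gamma_k^{-1}\cdot\PP(X\notin\Gamma)
\quad\text{and}\quad \neg\cB\subseteq\Gamma
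\end{equation}
which has the following property. Suppose that $f:\Lambda\to\RR$ and the
numbers $0\le c_k\le d_k$ satisfy the \emph{typical Lipschitz condition}:
\begin{itemize}
\item[(TL)] For each $k\in[N]$ and all $x,\tilde x\in\Lambda$ that agree
outside coordinate $k$,
\begin{equation}\label{eq:TL}
|f(x)-f(\tilde x)|\le c_k+(d_k-c_k)\indic{x\notin\Gamma}.
\end{equation}
\end{itemize}
Then, writing $\mu=\EE f(X)$ and $e_k=\gamma_k(d_k-c_k)$, for all $t\ge0$,
\begin{equation}\label{eq:main}
\PP(f(X)\ge\mu+t\text{ and }\neg\cB)\le
\exp\left(-\frac{2t^2}{\sum_{k\in[N]}(c_k+e_k)^2}\right).
\end{equation}
\end{theorem}

The same $\cB$ serves for all functions $f$. In particular, replacing $f$
by $-f$ bounds the lower tail. In~\cite{Warnke} the exponent is
$-t^2/(2\sum_k(c_k+e_k)^2)$, and \eqref{eq:main} is obtained by a separate
argument when every $X_k$ takes two values (Remark~3 there). The case
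$\Gamma=\Lambda$ and $d_k=c_k$ of Theorem~\ref{thm:main} is exactly
Theorem~\ref{thm:McD}. So the constant~$2$ cannot be increased, as the
central limit theorem shows for sums of fair bits.

\begin{remark}\label{rem:max}
Two further improvements hold: (a) the absolute value in \eqref{eq:TL} may
be dropped, and (b) the sum $\sum_{k\in[N]}\gamma_k^{-1}$ in \eqref{eq:B}
may be replaced by $\max_{k\in[N]}\gamma_k^{-1}$.
\end{remark}

\subsubsection{Bernoulli and asymmetric variables}
If each variable usually takes one particular value, then a Bernstein-type
bound is often much better than \eqref{eq:main}. Case (i) below is
Theorem~4 of~\cite{Warnke}. Case (ii) slightly sharpens Remark~8 there,
which has $e_k/(1-p_k)$ in place of $e_k$.

\begin{theorem}[`Bernstein-type version']\label{thm:var}
In the setting of Theorem~\ref{thm:main}, suppose that for each $k\in[N]$
either
\begin{itemize}
\item[(i)] $\Lambda_k=\{0,1\}$, $\PP(X_k=1)=p_k$ and $v_k=p_k(1-p_k)$, or
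\item[(ii)] $\PP(X_k=\eta)\ge1-p_k$ for some $\eta\in\Lambda_k$, and
$v_k=p_k$.
\end{itemize}
Put $V=\sum_{k\in[N]}v_k(c_k+e_k)^2$ and $C=\max_{k\in[N]}(c_k+e_k)$.
Then, with the same event $\cB$, for all $t>0$,
\begin{equation}\label{eq:var}
\PP(f(X)\ge\mu+t\text{ and }\neg\cB)\le
\exp\left(-\frac{t^2}{2V+2Ct/3}\right).
\end{equation}
\end{theorem}

\subsubsection{Dependent variables}
To cover random permutations and the random graph $G_{n,m}$, Warnke
replaces independence by a condition that matches up the possible
continuations of two partial outcomes. The factor of four is gained in this
setting too (compare Theorem~15 of~\cite{Warnke}).

\begin{theorem}[`General version']\label{thm:gen}
Let $X=(X_1,\ldots,X_N)$ be any discrete random vector, and let $f(X)$ be
integrable. Theorem~\ref{thm:main} holds without independence if (TL) is
replaced by the following condition:
\begin{itemize}
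\item[(GL)] Let $(x_1,\ldots,x_{k-1},a)$ and $(x_1,\ldots,x_{k-1},b)$ be
initial segments of $X$ that have positive probability, and let $\Sigma_a$
and $\Sigma_b$ be the sets of outcomes of positive probability extending
them. Then there is an injection $\rho:\Sigma_a\to\Sigma_b$ such that every
$x\in\Sigma_a$ satisfies \eqref{eq:TL} with $\tilde x=\rho(x)$, as well as
\begin{equation}\label{eq:GL}
\PP(X=x\mid X\in\Sigma_a)\le\PP(X=\rho(x)\mid X\in\Sigma_b).
\end{equation}
\end{itemize}
\end{theorem}

We do not revisit the other variants in~\cite{Warnke}, or the application
to the reverse $H$-free process.

\subsection{Discussion}

\subsubsection{Comparison with the original proof}
Write $h_k=\PP(X\notin\Gamma\mid X_1,\ldots,X_k)$. Warnke's proof, which is
the only earlier proof of his theorem that we know of, declares step $k$
bad if $h_{k-1}>\gamma_k$. It stops the Doob martingale of $f(X)$ before
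the first bad step and applies a martingale tail inequality. We declare
step $k$ bad if $h_k\ge\gamma_k$. This shift of the index removes three
parts of the argument.
\begin{itemize}
\item \emph{The stopping.} There is no stopping time, stopped martingale or
martingale tail inequality. The indicator of $\neg\cB$ is simply kept
inside the moment generating function.
\item \emph{The correction of the bad event.} In~\cite{Warnke} the event
$\neg\Gamma$ is added to $\cB$ by hand, and a case distinction absorbs it
into the first term of the union bound. For us it is the case $k=N$ of the
definition.
\item \emph{The second averaging.} Averaging (TL) over the unexposed
variables gives a bound in terms of~$h_k$, see \eqref{eq:avg}.
In~\cite{Warnke} this is averaged again, over the $k$-th variable, to reach
$h_{k-1}$. That confines the increment to an interval of length
$2(c_k+e_k)$ and so costs the factor of four. It is also why the two-valued
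and asymmetric cases need increment estimates of their own. We use
\eqref{eq:avg} as it stands.
\end{itemize}
In return we need only the first two sentences of the proof of
Lemma~\ref{lem:trunc}; the rest of that proof is Hoeffding's lemma.

Several ingredients are borrowed. The use of Markov's inequality on the
$h_k$ and the estimate \eqref{eq:avg} come from~\cite{Warnke}, where
\cite{ShamirSpencer} is named as an inspiration. The exponential moment
computation is that of~\cite{Hoeffding,McDiarmid}. Truncating from above,
which can only lower a mean, is a classical device for sums and
supermartingales, see e.g.~\cite{FukNagaev,FanGramaLiu}, and comparing a
function with its infimum over one coordinate is familiar from the entropy
method~\cite{BLM}. What we believe to be new is the observation that, after
the shift of index, these two devices can replace the stopping argument.

\subsubsection{Comparison with Lipschitz extension}
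Combes~\cite{Combes} gave a short proof of a related inequality, centred at
$\EE(f(X)\mid X\in\Gamma)$, by applying Theorem~\ref{thm:McD} to McShane's
extension~\cite{McShane} of $f$ from $\Gamma$. This does not yield
Theorem~\ref{thm:main}. For the extension to agree with $f$ on $\Gamma$ one
needs $|f(x)-f(y)|\le\sum_{k:x_k\ne y_k}c_k$ for \emph{all} $x,y\in\Gamma$,
which (TL) does not imply. For example, let $X$ be uniform on $\{0,1\}^N$
with $N\ge4$, let $r=\lfloor N/2\rfloor$, and take
\[
f(x)=\indic{x_1+\cdots+x_N>r},\qquad
\Gamma=\bigl\{x:x_1+\cdots+x_N\notin\{r,r+1\}\bigr\}.
\]
Then $\PP(X\notin\Gamma)=O(N^{-1/2})$ and (TL) holds with $c_k=0$ and
$d_k=1$, but $f$ is not constant on $\Gamma$.

\subsection{Organization of the paper}
Sections~\ref{sec:lemma} and~\ref{sec:main} contain the complete proof of
Theorem~\ref{thm:main}. The remaining statements are derived in
Section~\ref{sec:ext}.

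\section{Proofs of the concentration inequalities}

\subsection{A one-variable inequality}\label{sec:lemma}
Hoeffding's lemma concerns a random variable with values in $[0,\Delta]$.
It tolerates larger values if we discard them, even when they still count
towards the mean.

\begin{lemma}[`Truncated Hoeffding lemma']\label{lem:trunc}
For every bounded random variable $U\ge0$ and all $\Delta,\lambda\ge0$,
\[
\EE\bigl(e^{\lambda(U-\EE U)}\indic{U\le\Delta}\bigr)
\le e^{\lambda^2\Delta^2/8}.
\]
\end{lemma}
\begin{proof}
Let $W=\min\{U,\Delta\}$. Since $\EE W\le\EE U$, and $W=U$ when
$U\le\Delta$, we have
\begin{equation}\label{eq:trunc}
\EE\bigl(e^{\lambda(U-\EE U)}\indic{U\le\Delta}\bigr)
\le\EE e^{\lambda(W-\EE W)}=:e^{\psi(\lambda)}.
\end{equation}
Now $\psi(0)=\psi'(0)=0$, and $\psi''(s)$ is the variance of $W$ under the
probability measure with density proportional to $e^{sW}$. This is at most
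$\Delta^2/4$ because $|W-\Delta/2|\le\Delta/2$. Hence
$\psi(\lambda)\le\lambda^2\Delta^2/8$.
\end{proof}

\subsection{The main argument}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (TL) the function $f$ is bounded. For $x\in\Lambda$ and $0\le k\le N$
set
\begin{align*}
f_k(x)&=\EE f(x_1,\ldots,x_k,X_{k+1},\ldots,X_N),\\
h_k(x)&=\PP\bigl((x_1,\ldots,x_k,X_{k+1},\ldots,X_N)\notin\Gamma\bigr),
\end{align*}
and define, without reference to $f$,
\[
\cB=\{x:h_k(x)\ge\gamma_k\text{ for some }k\in[N]\}.
\]
As $h_N(x)=1\ge\gamma_N$ for $x\notin\Gamma$, we have
$\neg\cB\subseteq\Gamma$. As $\EE h_k(X)=\PP(X\notin\Gamma)$, Markov's
inequality and the union bound complete the proof of \eqref{eq:B}.

Write $\Delta_k=c_k+e_k$ and let $\lambda\ge0$. Since $f_0=\mu$ and
$f_N=f$,
\begin{equation}\label{eq:prod}
e^{\lambda(f-\mu)}\mathbf{1}_{\neg\cB}=R_1\cdots R_N,
\quad\text{where}\quad
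R_k=e^{\lambda(f_k-f_{k-1})}\indic{h_k<\gamma_k}
\end{equation}
depends only on the first $k$ coordinates. Fix $x_1,\ldots,x_{k-1}$, so
that $f_{k-1}$ is a constant and $f_k$, $h_k$, $R_k$ are functions on
$\Lambda_k$. Averaging \eqref{eq:TL} over the last $N-k$ coordinates gives
\begin{equation}\label{eq:avg}
f_k(a)-f_k(b)\le c_k+(d_k-c_k)h_k(a)
\qquad\text{for all }a,b\in\Lambda_k.
\end{equation}
Thus $U=f_k(X_k)-\inf_b f_k(b)\ge0$ is at most $\Delta_k$ whenever
$h_k(X_k)<\gamma_k$. Moreover $f_k(X_k)-f_{k-1}=U-\EE U$, so
Lemma~\ref{lem:trunc} yields
\begin{equation}\label{eq:step}
\EE R_k(X_k)\le\EE\bigl(e^{\lambda(U-\EE U)}\indic{U\le\Delta_k}\bigr)
\le e^{\lambda^2\Delta_k^2/8}.
\end{equation}
This holds for every choice of $x_1,\ldots,x_{k-1}$. Integrating
\eqref{eq:prod} over $x_N,x_{N-1},\ldots,x_1$ in turn, we obtain
\[
\PP(f(X)\ge\mu+t\text{ and }\neg\cB)
\le e^{-\lambda t}\,\EE\prod_{k\in[N]}R_k(X)
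\le\exp\Bigl(-\lambda t+\frac{\lambda^2}{8}\sum_{k\in[N]}\Delta_k^2\Bigr).
\]
The choice $\lambda=4t/\sum_{k}\Delta_k^2$ gives \eqref{eq:main}.
\end{proof}

As stressed in~\cite{Warnke}, it is in general not legitimate to discard a
martingale step after seeing that it was bad: removing very negative
increments gives the remaining ones an upward drift. This cannot happen
here because \eqref{eq:avg} holds for \emph{every} $b$, good or bad. A good
value of $f_k$ is therefore within $\Delta_k$ of the overall infimum, and
only values that are too large get truncated.

\subsection{Some extensions}\label{sec:ext}
We keep the notation of Section~\ref{sec:main}.

\begin{proof}[Proof of Remark~\ref{rem:max}]
For (a), note that \eqref{eq:avg} uses only the upper bound on
$f(x)-f(\tilde x)$. The function $f$ is still bounded, as we may
interchange $x$ and $\tilde x$. For (b) we repeat the usual proof of the
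maximal inequality of Ville and Doob. Let $\cA_k$ be the event that $k$ is
the least index in $[N]$ with $h_k\ge\gamma_k$. These events partition
$\cB$, and $\cA_k$ is determined by the first $k$ coordinates. Therefore
\[
\PP(X\notin\Gamma)=\sum_{k\in[N]}\PP(\cA_k\setminus\Gamma)
=\sum_{k\in[N]}\EE\bigl(h_k(X)\indic{X\in\cA_k}\bigr)
\ge\min_{k\in[N]}\gamma_k\cdot\PP(\cB).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Only the last inequality in \eqref{eq:step} changes. With
$x_1,\ldots,x_{k-1}$ fixed, $W=\min\{U,\Delta_k\}$ is a function of $X_k$
with values in $[0,\Delta_k]$. So $\Var W\le v_k\Delta_k^2$: this is
immediate in case (i), and in case (ii) it follows from
$\Var W\le\EE(W-w)^2$, where $w$ is the value of $W$ at $X_k=\eta$. We
combine \eqref{eq:trunc} with Bernstein's standard estimate. Using
$|W-\EE W|\le C$ and $j!\ge2\cdot3^{j-2}$ for $j\ge2$, for
$0\le\lambda<3/C$ we get
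\[
\EE R_k(X_k)\le\EE e^{\lambda(W-\EE W)}
\le1+\frac{\lambda^2\Var W}{2}\sum_{j\ge2}(\lambda C/3)^{j-2}
\le\exp\left(\frac{\lambda^2v_k\Delta_k^2}{2(1-\lambda C/3)}\right).
\]
Integrating as before bounds the left side of \eqref{eq:var} by
$\exp\bigl(-\lambda t+\lambda^2V/(2-2\lambda C/3)\bigr)$. Now take
$\lambda=t/(V+Ct/3)$, or let $\lambda\uparrow3/C$ if $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Put all outcomes of probability zero into $\cB$. For the other outcomes,
let $f_k(x)$ and $h_k(x)$ be the conditional expectations of $f(X)$ and
$\indic{X\notin\Gamma}$ given $X_1=x_1,\ldots,X_k=x_k$, and define $\cB$ as
before. The proofs of \eqref{eq:B} and \eqref{eq:prod} are unchanged.

Summed over $x\in\Sigma_a$, the left side of \eqref{eq:GL} gives one and
the right side at most one. So, as observed in~\cite{Warnke}, equality
holds in \eqref{eq:GL}, and $\rho$ maps the conditional law of $X$ on
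$\Sigma_a$ to that on $\Sigma_b$. Hence
\[
f_k(a)-f_k(b)=\EE\bigl(f(X)-f(\rho(X))\mid X\in\Sigma_a\bigr)
\le c_k+(d_k-c_k)h_k(a).
\]
This is \eqref{eq:avg} for all values $a,b$ that $X_k$ can take after
$x_1,\ldots,x_{k-1}$. Taking the infimum in the definition of $U$ over these
values, we have $0\le U\le d_k$, and \eqref{eq:step} holds with $X_k$ drawn
from its conditional law. Integrating \eqref{eq:prod} against these
conditional laws for $k=N,\ldots,1$ gives \eqref{eq:main} as before.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Azuma}
K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{Combes}
R.~Combes.
An extension of McDiarmid's inequality.
arXiv:1511.05240.

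\bibitem{FanGramaLiu}
X.~Fan, I.~Grama and Q.~Liu.
Hoeffding's inequality for supermartingales.
\emph{Stochastic Process. Appl.} 122 (2012), 3545--3559.

\bibitem{FukNagaev}
D.~Kh.~Fuk and S.~V.~Nagaev.
Probability inequalities for sums of independent random variables.
\emph{Theory Probab. Appl.} 16 (1971), 643--660.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KimVu}
J.~H.~Kim and V.~H.~Vu.
Concentration of multivariate polynomials and its applications.
\emph{Combinatorica} 20 (2000), 417--434.

\bibitem{Kutin}
S.~Kutin.
Extensions to McDiarmid's inequality when differences are bounded with high
probability.
Technical Report TR-2002-04, University of Chicago, 2002.

\bibitem{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, London Math. Soc. Lecture Note
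Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{McShane}
E.~J.~McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

\bibitem{ShamirSpencer}
E.~Shamir and J.~Spencer.
Sharp concentration of the chromatic number on random graphs $G_{n,p}$.
\emph{Combinatorica} 7 (1987), 121--129.

\bibitem{Warnke}
L.~Warnke.
On the method of typical bounded differences.
\emph{Combin. Probab. Comput.} 25 (2016), 269--299. arXiv:1212.5796.

\end{thebibliography}
\end{document}
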